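\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Sharp self-normalized bounds]{Sharp self-normalized bounds for autoregressions with arbitrary unit roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The error of least squares in a linear system is governed by a self-normalized martingale, which is also the Wald statistic of the true parameter. The usual finite sample bounds for this statistic contain a log-determinant. Under unit roots, this term brings in the sample size, the conditioning of the system and the sizes of its Jordan blocks. In this paper we remove it. With $n$ states and $m$ noise coordinates, the statistic is of order at most $n(n+m)$ for every sample size, every initial state and every coefficient matrix of spectral radius at most one. The noise may be Gaussian, or have independent sub-Gaussian coordinates with bounded densities. The order is sharp: over non-explosive $p$-dimensional autoregressions with $k\ge6$ lags and $T$ observations, the largest expected value is of order $p\min(T,pk^2)$, although there are only $p^2k$ parameters. It follows that least squares attains the optimal squared Frobenius error $n^2/T$ uniformly over all marginally stable systems. We also obtain critical values for cointegration rank tests that are valid at all orders of integration.
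\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $X_t$ be an $n$-dimensional process generated by
\begin{equation}\label{eq: model}
X_t=AX_{t-1}+b_t+B\eps_t,\qquad t=1,\dots,T,
\end{equation}
where $A\in\R^{n\times n}$, $B\in\R^{n\times m}$, the $b_t$ are deterministic, and the $\eps_t$ are independent with mean zero and covariance $I_m$. A $p$-dimensional vector autoregression with $k$ lags, or VAR($k$), is the case $n=pk$, $m=p$. Put $S_T=\sum_t\eps_tX_{t-1}^\top$ and $V_T=\sum_tX_{t-1}X_{t-1}^\top$. If $b_t=0$, the least squares error is $\hat A-A=BS_TV_T^{-1}$, and the quantity that controls it is
\[
W=\tr\big(S_TV_T^{-1}S_T^\top\big).
\]
In a VAR, $W$ is the standardized in-sample prediction error. It is also the Wald statistic of the true parameter, and its quantiles give the radii of confidence ellipsoids.

For a fixed stationary VAR, $W$ is asymptotically $\chi^2$ with $mn$ degrees of freedom. With roots on or near the unit circle, its law depends on their positions, on the Jordan structure and on the initial state. These are not known in practice. The question is therefore how large $W$ can be over \emph{all} non-explosive systems, and whether least squares remains optimal over this class.

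\subsection{Literature Review}

The standard tool is the method of mixtures \citep{delapena,abbasi}, whose almost sure counterpart goes back to \citet{laiwei}. For Gaussian noise and a deterministic $V_0\succ0$ it gives, with probability at least $1-\delta$,
\begin{equation}\label{eq: mixture}
\tr\big(S_T(V_T+V_0)^{-1}S_T^\top\big)\le m\log\det(I_n+V_0^{-1}V_T)+2\log(1/\delta).
\end{equation}
For general predictable regressors some such term is needed. \citet{chen} show that the unregularized statistic can be of order $\log T$ in dimension one and of order $T$ in higher dimension.

For \eqref{eq: model} with spectral radius at most one, the basic finite sample result is Theorem 2.1 of \citet{simchowitz}; see also \citet{sarkar}. It contains the term $\log\det(\Gamma_T\Gamma_k^{-1})$, where $\Gamma_k$ is the $k$-step controllability Gramian. Their estimate of this term involves $\log T$, the Jordan block sizes and the condition number of the Jordan basis. For one Jordan block at $1$, $\det\Gamma_k$ grows like $k^{n^2}$. Even an exact evaluation of the term then leads to a bound of order at least $n^3$ for $W$ when $m=n$. The gap between upper and lower bounds at spectral radius one is noted in the survey of \citet{tsiamis}. The sharper single-trajectory results of \citet{jedra20} and \citet{zhou} assume strict stability.

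In econometrics, \citet{chanwei} derived the limit laws for fixed unstable autoregressions. Uniform asymptotics were developed by \citet{mikusheva} in one dimension and by \citet{holberg} in fixed higher dimension, without seasonal unit roots or Jordan blocks near the circle. \citet{johansen02} and \citet{nielsen04} study how the null law of the cointegration rank test varies over the parameter space.

\subsection{Our contribution}

We make three contributions. The first is Theorem \ref{thm: upper}, which bounds $W$ by a constant multiple of $n(n+m)$ for every non-explosive system. The constant depends only on the noise law. Deterministic regressors are allowed, and explosive roots add one explicit term.

The second is that this cannot be improved. Theorem \ref{thm: lower} determines the worst case over non-explosive VAR($k$) models up to a constant factor. It exceeds the number of parameters by a factor of order $k$, so the term $n^2$ is needed even when $m=1$. Theorem \ref{thm: explosive} shows that the term for explosive roots is needed as well.

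The third concerns estimation and testing. Theorem \ref{thm: ls} closes the gap for least squares at spectral radius one in the Frobenius norm. Theorem \ref{thm: lr} gives a finite sample bound for likelihood ratio statistics, including those for cointegration rank.

The proof of Theorem \ref{thm: upper} applies the method of mixtures in the frequency domain, where it has a bias. We bound the bias by a version of the sensitivity integral of \citet{bode} that tolerates missing frequencies (Lemma \ref{lemma: bode}). This is the main new step. We also use the leverage reweighting of \citet{cohen} and the Brascamp--Lieb inequality in the form of \citet{ball}. Passing to a circular model at the price of a low rank correction is a familiar device; see, for example, \citet{onatski}.

\subsection{Organization}

Section \ref{sec: pre} defines the statistic and the class of noise distributions. Section \ref{sec: main} contains the upper and lower bounds, and Section \ref{sec: appl} their consequences. Section \ref{sec: con} discusses what is left open. Proofs are collected in Section \ref{sec: proofs}, and the Appendix states the auxiliary results they use.

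\subsection{Notation}

We write $^\top$ for the transpose, $^*$ for the conjugate transpose and $\preceq$ for the semidefinite order. The Euclidean, Frobenius and operator norms are $|\cdot|$, $\|\cdot\|_F$ and $\|\cdot\|_{op}$, and $\|\Theta\|_H^2=\tr(\Theta H\Theta^*)$. The spectral radius is $\rho(A)$, and $\log_+x=\log\max(1,x)$. The letter $C$ denotes a positive constant that depends only on the number $\gamma$ in Assumption \ref{as: noise}; its value may change between occurrences. We write $a\asymp b$ if $a/b$ lies between two positive absolute constants.

\section{Preliminaries}\label{sec: pre}

Let $D_t\in\R^d$, $d\ge0$, be deterministic regressors. Let $\bE$ be the $T\times m$ matrix with rows $\eps_t^\top$, and let $P$ be the orthogonal projection onto the column space of the matrix with rows $(X_{t-1}^\top,D_t^\top)$. We define
\begin{equation}\label{eq: W}
W=\|P\bE\|_F^2=\max_{\theta\in\R^{m\times n},\ \phi\in\R^{m\times d}}\ \sum_{t=1}^T\big(|\eps_t|^2-|\eps_t-\theta X_{t-1}-\phi D_t|^2\big).
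\end{equation}
This agrees with the Introduction when $d=0$ and $V_T$ is invertible. The initial state $X_0$ is arbitrary and may depend on the noise. Random $b_t$ and $D_t$ that are independent of the noise are covered by conditioning.

Our condition on the noise is a comparison with the normal law. For $\gamma\in(0,1]$, call a random vector $x$ \emph{$\gamma$-dominated} if
\[
\E e^{\gamma Q(x)}\le\big(\E e^{Q(g)}\big)^{\gamma}
\]
for every real polynomial $Q$ of degree at most two. Here $g$ is standard normal of the same dimension.

\begin{assumption}\label{as: noise}
The vectors $\eps_1,\dots,\eps_T$ are independent and $\gamma$-dominated.
\end{assumption}

Gaussian noise satisfies this with $\gamma=1$. By the next lemma, standardized independent sub-Gaussian coordinates with bounded densities satisfy it with a $\gamma$ that does not depend on $m$.

\begin{lemma}\label{lemma: noise}
\leavevmode
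\begin{enumerate}
\item[(i)] If $x',x''$ are independent and $\gamma$-dominated, so is $(x',x'')$. If $x$ is $\gamma$-dominated and $OO^\top=I$, so is $Ox$.
\item[(ii)] A $\gamma$-dominated vector has mean zero and identity covariance, and satisfies $\E e^{\langle b,x\rangle}\le e^{|b|^2/(2\gamma)}$ for all $b$.
\item[(iii)] Let $x$ be a real random variable with mean $0$, variance $1$, $\E e^{x^2/K^2}\le2$ and a density bounded by $K$. Then $x$ is $\gamma$-dominated for some $\gamma$ depending only on $K$.
\end{enumerate}
\end{lemma}

Finally, if $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $A$, we set
\[
h(A)=\sum_{i=1}^n\log_+|\lambda_i|,\qquad \nu=(n+m)(n+d).
\]
Thus $h(A)=0$ exactly when the system is non-explosive, that is, when $\rho(A)\le1$.

\section{Bounds for the Self-Normalized Statistic}\label{sec: main}

\subsection{Upper Bound}

\begin{theorem}\label{thm: upper}
Under Assumption \ref{as: noise}, for every $T\ge1$ and $u\ge0$, with probability at least $1-e^{-u}$,
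\[
W\le4T\,h(A)+C\big(\nu+\sqrt{m\nu u}+u\big).
\]
In particular, $W\le4Th(A)+C(\nu+mu)$ with the same probability, and $\E W\le4Th(A)+C\nu$.
\end{theorem}

In contrast with \eqref{eq: mixture}, there is no regularizing matrix and no lower bound on $V_T$ to verify. For non-explosive systems the right-hand side does not depend on $T$, $A$, $B$ or $X_0$. The order $\nu$ also holds for mildly explosive systems with $Th(A)\le\nu$.

\subsection{Sharpness for Non-Explosive Systems}

Consider the VAR($k$) model
\begin{equation}\label{eq: var}
Y_t=A_1Y_{t-1}+\dots+A_kY_{t-k}+\Phi D_t+\Sigma^{1/2}\eps_t,\qquad Y_t\in\R^p,\quad\Sigma\succ0.
\end{equation}
It is non-explosive if $\det(I_p-\sum_iA_iz^i)$ has no zero with $|z|<1$. For $d=0$ there are $p^2k$ coefficients, whereas Theorem \ref{thm: upper} gives the order $p^2k^2$. The additional factor $k$ does occur.

\begin{theorem}\label{thm: lower}
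Let $d=0$, $\Sigma=I_p$, $k\ge6$, $\kappa=\lfloor k/6\rfloor$ and $T\ge pk$, and let the noise be Gaussian. There are non-explosive coefficients and a family of deterministic initial values, indexed by $M>0$, such that
\[
\liminf_{M\to\infty}W\ge\tfrac34\,\chi,
\]
where $\chi$ is a $\chi^2$ variable with $p\min(T,2p\kappa^2)$ degrees of freedom. Consequently,
\[
\sup\E W\asymp p\min(T,pk^2),
\]
where the supremum is over all non-explosive coefficients and initial values.
\end{theorem}

For $p=1$ the theorem says that a correctly specified autoregression with a constant multiple of $\sqrt T$ lags can fit most of the noise. The construction removes the lowest frequencies and applies a Chebyshev-type polynomial to the others, as in the analysis of conjugate gradients by \citet{axelsson}. A related effect is the divergence of the Dickey--Fuller statistic when many trends are fitted \citep{phillips02}.

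The example also settles the worst case in operator norm. Write the model with $p=1$ in companion form, so that $n=k$, and replace its noise matrix by $B=\diag(1,\eta,\dots,\eta)$. As $\eta\to0$ the regressors converge, so the lower bound persists for the first column of $P\bE$. Replacing $X_t$ by $B^{-1}X_t$ does not change $P$. Hence, for $n\ge6$ and $T\ge n^2$, the supremum of $\E\|P\bE\|_{op}^2$ over non-explosive VAR(1) models with identity noise covariance is also of order $n^2$.

\subsection{Explosive Roots}

Least squares is inconsistent when an explosive root has geometric multiplicity above one \citep{nielsen08,phillips13}. A finite sample version of that example shows that the term $Th(A)$ has the right order.

\begin{theorem}\label{thm: explosive}
Let $n=m\ge2$, $A=\lambda I_n$ with $1<\lambda\le2$, $B=I_n$, $X_0=0$, $b_t=0$ and $d=0$, and let the noise be Gaussian. If $T\ge2\lambda/(\lambda-1)$, then $\E W\ge Th(A)/8$.
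\end{theorem}

\section{Estimation and Testing Under Unknown Roots}\label{sec: appl}

\subsection{Least Squares}

Consider $X_t=AX_{t-1}+\Sigma^{1/2}\eps_t$ with $\Sigma\succ0$ and arbitrary $X_0$. Let $\hat A$ be the least squares estimator, and put $\Gamma_k=\sum_{i=0}^{k-1}A^i\Sigma(A^i)^\top$.

\begin{theorem}\label{thm: ls}
Let Assumption \ref{as: noise} hold and let $\rho(A)\le1$. For $\delta\in(0,1)$ put $\nu_\delta=n(n+\log(1/\delta))$. If $k\ge1$ and $T\ge Ck\nu_\delta$, then with probability at least $1-\delta$,
\[
V_T\succeq\frac{T}{16}\Gamma_k\qquad\text{and}\qquad\big\|\Sigma^{-1/2}(\hat A-A)\Gamma_k^{1/2}\big\|_F^2\le\frac{C\nu_\delta}{T}.
\]
Furthermore, there is $C'$, depending only on $(n,\delta,\gamma)$, such that for $T\ge C'$ we have $\|\Sigma^{-1/2}(\hat A-A)\Gamma_T^{1/2}\|_F^2\le C'/T$ with probability at least $1-\delta$.
\end{theorem}

Taking $\Sigma=I_n$, $k=1$ and $\delta=e^{-n}$ gives
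\[
\|\hat A-A\|_F^2\le Cn^2/T\qquad\text{for all }\rho(A)\le1\text{ and }T\ge Cn^2,
\]
with probability at least $1-e^{-n}$. This is the minimax order, since the Gaussian model is regular at $A=0$ with $n^2$ parameters and identity Fisher information.

In the Frobenius norm, the theorem of \citet{simchowitz} has
\[
n\big(n\log(n/\delta)+\log\det(\Gamma_T\Gamma_k^{-1})\big)
\]
in place of $\nu_\delta$. Their operator norm bound and their condition on $T$ can still be better than ours when the log-determinant is small.

The last statement of Theorem \ref{thm: ls} concerns fixed dimension and does not need the sharp dependence on $n$. For $\Sigma=I_n$ and $X_0=0$, \citet{jedra19} show that locally uniform accuracy $\epsilon$ requires $\lambda_{\min}(\sum_{t\le T}\Gamma_t)$ to be of order at least $\epsilon^{-2}$. Since $\sum_{t\le T}\Gamma_t\preceq T\Gamma_T$, least squares meets this bound at every non-explosive $A$, up to a factor that depends on neither $A$ nor $T$.

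\subsection{Rank Selection}

For a hypothesis on $(A_1,\dots,A_k,\Phi)$ in \eqref{eq: var}, let $LR$ be minus twice the log of the Gaussian likelihood ratio against the unrestricted model, with $\Sigma$ unknown. For the hypothesis $\operatorname{rank}(\sum_iA_i-I_p)\le r$, this is the trace statistic of \citet{johansen95}.

\begin{theorem}\label{thm: lr}
Let Assumption \ref{as: noise} hold and let \eqref{eq: var} be non-explosive. For $\alpha\in(0,1)$ put $c_\alpha=C\big(pk(pk+d)+p\log(1/\alpha)\big)$. If $T\ge c_\alpha$, then with probability at least $1-\alpha$ we have $LR\le c_\alpha$ for all true hypotheses simultaneously.
\end{theorem}

Sequential testing with the critical value $c_\alpha$ therefore overestimates the cointegration rank with probability at most $\alpha$. This holds in finite samples, at any order of integration, and with seasonal or near unit roots.

\section{Conclusion}\label{sec: con}

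We have determined the worst-case order of the self-normalized least squares statistic over non-explosive linear systems. For a VAR(1) it equals the number of parameters, and least squares is minimax optimal in the Frobenius norm. For a VAR($k$) it is $k$ times the number of parameters.

Several points remain open. We have not optimized the constants, so Theorem \ref{thm: lr} gives the order of a valid critical value and does not replace tables. We do not know whether the term $\sqrt{m\nu u}$ in Theorem \ref{thm: upper} can be dropped when $m$ is large, or whether discrete noise can be allowed. Finally, Theorem \ref{thm: lower} uses large initial values. It does not determine the worst case for a VAR($k$) started at zero.

\section{Proofs}\label{sec: proofs}

We begin with two deterministic lemmas. Fix an integer $\tau\ge1$ and $\zeta\in\CC$ with $|\zeta|=1$. Put $z_j=\zeta e^{2\pi ij/\tau}$ for $j\in\Z_\tau=\Z/\tau\Z$. For $c\in\CC$, let $j(c)$ be an index such that $cz_{j(c)}=|c|e^{i\varphi}$ with $|\varphi|\le\pi/\tau$.

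By Jensen's formula, the mean of $\log|1-cz|$ over the unit circle is $\log_+|c|$. The first lemma approximates this mean while avoiding a given set of grid points.

\begin{lemma}\label{lemma: quad}
Let $S\subset\Z_\tau$ have $k$ elements, where $1\le k\le\tau/2$. There is a set $S^+$ of $k$ indices, disjoint from $S$, such that for every $c$ with $j(c)\in S$,
\[
\Big|\sum_{j\notin S}\log|1-cz_j|+\sum_{j\in S^+}\log|1-cz_j|-\tau\log_+|c|\Big|\le Ck.
\]
\end{lemma}

\begin{proof}
Take the elements $j\in S$ in turn, and choose $\iota(j)\in\{j+1,\dots,j+2k-1\}$ outside $S$ and not chosen before. This is possible because at most $2k-2$ candidates are excluded. Put $S^+=\iota(S)$.

For $|z|=1$ and $c\ne0$ we have $|1-cz|=|c|\,|1-z/\bar c|$, and $1/\bar c$ has the same argument as $c$. The two sums have $\tau$ terms in total, so we may assume $r=|c|\le1$.

Let $e_j$ be the cyclic distance from $j$ to $j(c)$, and put $\varrho_j=1-r+(1+e_j)/\tau$. For $r\in[0,1]$ and $|\varphi|\le\pi$ we have $|1-re^{i\varphi}|\asymp1-r+|\varphi|$. Therefore
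\[
|1-cz_j|\asymp\varrho_j\qquad\text{for }j\ne j(c).
\]
Write $y=cz_{j(c)}=re^{i\varphi}$. Since $1-r^\tau\asymp\min(1,\tau(1-r))$ and $\tau|\varphi|\le\pi$,
\[
\prod_{j\ne j(c)}|1-cz_j|=\Big|\frac{1-y^\tau}{1-y}\Big|\asymp\frac{\min\big(1,\tau(1-r+|\varphi|)\big)}{1-r+|\varphi|}\asymp\frac1{\varrho_{j(c)}}.
\]
The case $y=1$ follows by continuity. Thus the two sums in the statement add up to
\[
\sum_{j\in S}\log(\varrho_{\iota(j)}/\varrho_j)+O(k).
\]
Since $|\varrho_{\iota(j)}-\varrho_j|\le2k/\tau$,
\[
\big|\log(\varrho_{\iota(j)}/\varrho_j)\big|\le\log\Big(1+\frac{2k}{1+e_j}\Big)+\log\Big(1+\frac{2k}{1+e_{\iota(j)}}\Big).
\]
The $2k$ indices in $S\cup S^+$ are distinct, and each distance is taken by at most two indices. The sum over $j\in S$ is therefore at most
\[
2\sum_{l=1}^k\log(1+2k/l)=2\log\binom{3k}{k}\le6k\log2.\qedhere
\]
\end{proof}

From now on we choose $\zeta$ so that every $I_n-z_jA$ is invertible, and we put
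\[
G_j=z_j(I_n-z_jA)^{-1},\qquad F_j=G_jB.
\]

\begin{lemma}\label{lemma: bode}
For $\theta\in\CC^{m\times n}$ put $\Psi_j=I_m-\theta F_j$ and $f_j=\log\det(I_m+\Psi_j\Psi_j^*)\ge0$. For every $\theta$ and every $S\subset\Z_\tau$,
\[
\sum_{j\notin S}(m\log2-f_j)\le\tau h(A)+C(n+m)(n+|S|).
\]
\end{lemma}

\begin{proof}
Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $A+B\theta$. Sylvester's determinant identity gives
\[
\psi_j:=\det\Psi_j=\prod_{i=1}^n\frac{1-\mu_iz_j}{1-\lambda_iz_j}.
\]
Every summand in the statement is at most $m\log2$. We may therefore add the at most $2n$ indices $j(\lambda_i)$ and $j(\mu_i)$ to $S$. For the same reason the claim is trivial if then $|S|>\tau/2$. Otherwise let $S^+$ be as in Lemma \ref{lemma: quad}.

Apply $1+\sigma^2\ge2\sigma$ and $1+\sigma^2\ge\sigma^2$ to the singular values of $\Psi_j$. This gives
\[
f_j\ge m\log2+\log|\psi_j|\qquad\text{and}\qquad f_j\ge2\log|\psi_j|.
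\]
We use the second inequality on $S^+$ and the first elsewhere, and obtain
\[
\sum_{j\notin S}(m\log2-f_j)\le|S|m\log2-\sum_{j\notin S}\log|\psi_j|-\sum_{j\in S^+}\log|\psi_j|.
\]
Now apply Lemma \ref{lemma: quad} to each of the $2n$ factors of $\psi_j$. The right-hand side is at most
\[
|S|m\log2+\tau\sum_i\log_+|\lambda_i|-\tau\sum_i\log_+|\mu_i|+Cn|S|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: upper}]
Let $\tau=\lfloor T/4\rfloor$. The times $t>4\tau$ contribute at most $W_0=\sum_{t>4\tau}|\eps_t|^2$ to \eqref{eq: W}, and
\begin{equation}\label{eq: rest}
\E e^{\gamma W_0/4}\le2^{3m\gamma/2}.
\end{equation}
This proves the theorem if $\tau=0$, so assume $\tau\ge1$.

\emph{Step 1: two independent circular problems.} For any sequence $x_t$ and $a\in\{1,2\}$, write
\[
x^{(a)}_t=\frac{x_{(2a-2)\tau+t}+i\,x_{(2a-1)\tau+t}}{\sqrt2}.
\]
The sequences $X^{(a)},b^{(a)},\eps^{(a)}$ satisfy \eqref{eq: model} for $t=1,\dots,\tau$. The transform $\mathcal F_j(x)=\tau^{-1/2}\sum_{t=1}^\tau x_tz_j^t$ is unitary. Put $\xi^{(a)}_j=\mathcal F_j(\eps^{(a)})$.

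The arrays $\xi^{(1)}$ and $\xi^{(2)}$ are independent. The real and imaginary parts of $\sqrt2\,\xi^{(a)}$ form an orthogonal transform of $2\tau m$ noise coordinates. By Lemma \ref{lemma: noise}(i), every real polynomial $Q$ of degree at most two in these parts satisfies
\begin{equation}\label{eq: compare}
\E e^{\gamma Q(\xi^{(a)})}\le\big(\E_0e^{Q(\xi^{(a)})}\big)^\gamma.
\end{equation}
Here $\E_0$ is the expectation under which the $\xi^{(a)}_j$ are independent with density $\pi^{-m}e^{-|\xi|^2}$ on $\CC^m$.

Multiplying \eqref{eq: model} by $z_j^t$ and summing over $t$ gives
\[
\mathcal F_j\big((X^{(a)}_{t-1})_t\big)=F_j\xi^{(a)}_j+G_j\mathcal F_j(b^{(a)})+\tau^{-1/2}G_j\big(X^{(a)}_0-\zeta^\tau X^{(a)}_\tau\big).
\]
Let $v_j\in\CC^q$, with $q=3n+2d$, be the deterministic vector that stacks
\[
\big(z_j^l/\det(I_n-z_jA)\big)_{l=1}^n,\qquad G_j\mathcal F_j(b^{(a)}),\qquad\mathcal F_j(D^{(a)}),\qquad a=1,2.
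\]
By Cramer's rule, each entry of $G_j$ is a linear combination of the first $n$ entries of $v_j$, with coefficients not depending on $j$. So for any real $\theta,\phi$ there are random matrices $\beta^{(a)}\in\CC^{m\times q}$ such that the transform of $\theta X^{(a)}_{t-1}+\phi D^{(a)}_t$ equals $\theta F_j\xi_j^{(a)}+\beta^{(a)}v_j$ for all $j$.

Put $N=n+q$, and let $y^{(a)}_j\in\CC^N$ stack $F_j\xi^{(a)}_j$ and $v_j$. For $\eta>0$ and $\Theta=(\theta,\beta)\in\CC^{m\times N}$, define
\[
Z^{(a)}(\Theta)=\sum_j\big(|\xi^{(a)}_j|^2-|\xi^{(a)}_j-\Theta y^{(a)}_j|^2\big)-\eta\|\Theta\|_F^2.
\]
Parseval's identity yields
\begin{equation}\label{eq: reduce}
W\le W_0+2\lim_{\eta\downarrow0}W_\eta,\qquad W_\eta=\max_{\theta,\beta^{(1)},\beta^{(2)}}\sum_{a=1}^2Z^{(a)}(\theta,\beta^{(a)}).
\end{equation}
The limit is monotone, so it suffices to prove a tail bound for $W_\eta$ that is uniform in $\eta>0$.

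\emph{Step 2: each problem regularizes the other.} We partition $N\times N$ matrices into blocks of sizes $n$ and $q$. For $H\succ0$ let $\bar H=H_{11}-H_{12}H_{22}^{-1}H_{21}$. Then
\[
\|\theta\|^2_{\bar H}=\min_\beta\|(\theta,\beta)\|_H^2,\qquad\bar H\preceq H_{11},\qquad\det H=\det\bar H\,\det H_{22}.
\]
Fix an integer $s\ge1$ and put $\Omega_j=\diag(F_jF_j^*,v_jv_j^*)$. Lemma \ref{lemma: weights} provides deterministic weights $w_j\in(0,1]$ such that, with $\Omega=\eta I_N+\sum_jw_j\Omega_j$ and $S=\{j:w_j<1\}$,
\begin{equation}\label{eq: leverage}
w_j\tr(\Omega^{-1}\Omega_j)\le\frac{\gamma}{2s}\quad\text{for all }j,\qquad|S|\le\frac{2sN}{\gamma}.
\end{equation}
Put $H^{(a)}=\eta I_N+\sum_jw_jy^{(a)}_jy^{(a)*}_j$. Note that $\E_0H^{(a)}=\Omega$.

We can write $Z^{(a)}(\Theta)$ as a real linear function of $\Theta$ minus $\|\Theta\|_H^2$, with $H\succeq H^{(a)}$. Hence
\[
Z^{(a)}(\Theta)=2Z^{(a)}(\Theta/2)-\tfrac12\|\Theta\|_H^2\le2Z^{(a)}(\Theta/2)-2\|\theta/2\|^2_{\bar H^{(a)}}.
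\]
The two problems in \eqref{eq: reduce} share $\theta$, so the two penalties can be exchanged. This gives
\begin{equation}\label{eq: swap}
W_\eta\le2\big(R^{(1)}+R^{(2)}\big),\qquad R^{(a)}=\max_\Theta\big(Z^{(a)}(\Theta)-\|\theta\|^2_{\bar H^{(3-a)}}\big).
\end{equation}
We bound $R^{(1)}$; the argument for $R^{(2)}$ is the same.

Let $J=\Z_\tau\setminus S$, and let $Z_J$ be $Z^{(1)}$ with the sum restricted to $J$. Put $\bar Z(\theta)=\max_\beta Z_J(\theta,\beta)$. Then
\begin{equation}\label{eq: drop}
R^{(1)}\le\sum_{j\in S}|\xi^{(1)}_j|^2+R,\qquad R=\max_\theta\big(\bar Z(\theta)-\|\theta\|^2_{\bar H^{(2)}}\big).
\end{equation}
Let $H_J=\eta I_N+\sum_{j\in J}y^{(1)}_jy^{(1)*}_j\preceq H^{(1)}$. As a function of $\theta$, $\bar Z(\theta)$ is quadratic with leading part $-\|\theta\|^2_{\bar H_J}$. The block $V=(H_J)_{22}$ is deterministic. So for fixed $\theta$, $\bar Z(\theta)$ is a quadratic polynomial in $\xi^{(1)}$.

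\emph{Step 3: an exponential moment for fixed $\theta$.} We claim that
\begin{equation}\label{eq: fixed}
\E_0e^{\bar Z(\theta)/2}\le\exp\big(\tau h(A)+Cs\nu\big)\qquad\text{for all }\theta.
\end{equation}
By Lemma \ref{lemma: gauss}(i),
\[
e^{\bar Z(\theta)/2}=(2\pi)^{-mq}\int_{\CC^{m\times q}}\exp\big(\tfrac12Z_J(\theta,\beta V^{-1/2})\big)\,d\beta.
\]
Take $\E_0$ under the integral, apply Lemma \ref{lemma: gauss}(ii) at each frequency, and drop the factor $e^{-\eta\|\theta\|_F^2/2}$. With $\Psi_j$ and $f_j$ as in Lemma \ref{lemma: bode}, integration over $\beta$ gives
\[
\log\E_0e^{\bar Z(\theta)/2}\le\sum_{j\in J}(m\log2-f_j)-\log\det\mathcal N.
\]
Here $\mathcal N$ is the positive operator on $\CC^{m\times q}$ with quadratic form
\[
\sum_{j\in J}(\beta\tilde v_j)^*(I_m+\Psi_j\Psi_j^*)^{-1}(\beta\tilde v_j)+\eta\|\beta V^{-1/2}\|_F^2,\qquad\tilde v_j=V^{-1/2}v_j.
\]
The map $\mathcal U:\beta\mapsto\big((\beta\tilde v_j)_{j\in J},\eta^{1/2}\beta V^{-1/2}\big)$ is an isometry. We have $\mathcal N=\mathcal U^*\mathcal D\,\mathcal U$, where $\mathcal D$ is block diagonal with blocks $(I_m+\Psi_j\Psi_j^*)^{-1}$ and an identity. Jensen's inequality, applied to each eigenvector of $\mathcal N$, gives
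\[
\log\det\mathcal N\ge\tr\big(\mathcal U^*(\log\mathcal D)\,\mathcal U\big)=-\sum_{j\in J}|\tilde v_j|^2f_j.
\]
Now $|\tilde v_j|^2\le1$, $\sum_{j\in J}|\tilde v_j|^2\le q$ and $f_j\ge0$. Hence $\sum_{j\in J}|\tilde v_j|^2f_j\le\sum_{j\in S_1}f_j$, where $S_1\subset J$ indexes the $\min(q,|J|)$ largest $f_j$. It follows that
\[
\log\E_0e^{\bar Z(\theta)/2}\le qm\log2+\sum_{j\notin S\cup S_1}(m\log2-f_j).
\]
Since $N\le4(n+d)$, Lemma \ref{lemma: bode} and \eqref{eq: leverage} prove \eqref{eq: fixed}.

\emph{Step 4: the mixture.} Put $\Delta=\log\det(\bar H_J+\bar H^{(2)})-\log\det\bar H^{(2)}$. Let $\Pi$ be the Gaussian law on $\CC^{m\times n}$ with density proportional to $\exp(-\frac\gamma2\|\theta\|^2_{\bar H^{(2)}})$. Lemma \ref{lemma: gauss}(i) gives
\[
\int e^{\gamma\bar Z(\theta)/2}\,\Pi(d\theta)=e^{\gamma R/2-m\Delta}.
\]
The law $\Pi$ depends only on $\xi^{(2)}$, and $\bar Z$ depends only on $\xi^{(1)}$. Conditioning on $\xi^{(2)}$ and using \eqref{eq: compare} and \eqref{eq: fixed}, we get
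\begin{equation}\label{eq: mixed}
\E e^{\gamma R/2-m\Delta}\le\exp\big(\gamma\tau h(A)+Cs\nu\big).
\end{equation}

\emph{Step 5: the determinant.} The matrix $\Omega$ is block diagonal and $H^{(2)}_{22}=\Omega_{22}$. Therefore $\det\Omega_{11}/\det\bar H^{(2)}=\det\Omega/\det H^{(2)}$. Using $\bar H_J\preceq H^{(1)}_{11}$, $\bar H^{(2)}\preceq H^{(2)}_{11}$ and $\log\det\le\tr$, we find $\Delta\le\Delta_1+\Delta_2$, where
\[
\Delta_1=\tr\big(\Omega_{11}^{-1}(H^{(1)}_{11}+H^{(2)}_{11})\big),\qquad\Delta_2=\log\frac{\det\Omega}{\det H^{(2)}}.
\]
We show that
\begin{equation}\label{eq: deltas}
\E e^{s\Delta_1}\le e^{4sn},\qquad\E e^{s\Delta_2}\le\pi^{sN}.
\end{equation}

The variable $s\Delta_1/\gamma$ is a nonnegative constant plus a sum of nonnegative Hermitian forms in the $\xi_j^{(a)}$. By \eqref{eq: leverage}, their eigenvalues are at most $1/2$. Since $(1-x)^{-1}\le e^{2x}$ on $[0,1/2]$,
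\[
\E_0e^{s\Delta_1/\gamma}\le\exp(2s\,\E_0\Delta_1/\gamma)=e^{4sn/\gamma}.
\]
Applying \eqref{eq: compare} to each of the two independent arrays gives the first bound.

For the second, Lemma \ref{lemma: gauss}(i) gives
\[
e^{s\Delta_2}=\pi^{-sN}\int_{\CC^{s\times N}}\exp\big(-\|U\Omega^{-1/2}\|^2_{H^{(2)}}\big)\,dU.
\]
Put $M_j=w_j\Omega^{-1/2}\Omega_j\Omega^{-1/2}$ and $M_\star=\eta\Omega^{-1}$, so that $M_\star+\sum_jM_j=I_N$. By \eqref{eq: compare} and Lemma \ref{lemma: gauss}(iii), the expectation of the integrand is at most
\begin{equation}\label{eq: integrand}
e^{-\|U\|^2_{M_\star}}\prod_j\big(1+\|U\|^2_{M_j}/\gamma\big)^{-\gamma}.
\end{equation}
Identify $\CC^{s\times N}$ with $\R^{2sN}$. Diagonalize each of these quadratic forms as $\sum_lc_l\langle U,e_l\rangle^2$, with unit vectors $e_l$ and $c_l>0$. For $M_j$ we have $\sum_lc_l=2s\tr M_j\le\gamma$ by \eqref{eq: leverage}. Concavity of the logarithm then gives
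\[
\gamma\log\big(1+\|U\|^2_{M_j}/\gamma\big)\ge\sum_lc_l\log\big(1+\langle U,e_l\rangle^2\big).
\]
The corresponding lower bound for $\|U\|^2_{M_\star}$ follows from $x\ge\log(1+x)$.

Thus \eqref{eq: integrand} is at most $\prod_l(1+\langle U,e_l\rangle^2)^{-c_l}$, where $l$ now runs over the terms of all the forms. These terms satisfy $\sum_lc_le_le_l^\top=I_{2sN}$. By Lemma \ref{lemma: ball}, the integral of the product is at most $\pi^{2sN}$. This proves \eqref{eq: deltas}.

\emph{Step 6: conclusion.} By \eqref{eq: compare}, $\E\exp(\frac\gamma2\sum_{j\in S}|\xi_j^{(1)}|^2)\le2^{\gamma m|S|}$. Apply Markov's inequality to this bound, to \eqref{eq: mixed} and to both bounds in \eqref{eq: deltas}. Together with \eqref{eq: drop}, this shows that for $x\ge0$, outside an event of probability at most $4e^{-x}$,
\[
R^{(1)}\le2\tau h(A)+C\big(s\nu+(1+m/s)x\big).
\]
The same holds for $R^{(2)}$. By \eqref{eq: rest}, \eqref{eq: reduce} and \eqref{eq: swap}, with probability at least $1-9e^{-x}$,
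\[
W\le16\tau h(A)+C\big(s\nu+(1+m/s)x\big).
\]
Take $x=u+\log9$ and $s=\max(1,\lceil\sqrt{mu/\nu}\,\rceil)$ to obtain the first claim. The others follow from $2\sqrt{m\nu u}\le\nu+mu$ and integration of the tail.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: lower}]
Let $L$ be the lag operator, $K=p\kappa$ and $\omega_j=\pi(2j-1)/T$. Note that $\omega_K<\pi$. For $i=1,\dots,p$, let $I_i=\{(i-1)\kappa+1,\dots,i\kappa\}$ and put
\[
c_i(z)=(1-z)^{2\kappa}\prod_{j\in I_i}(1-2z\cos\omega_j+z^2),\qquad f_{i,t}=t^{2\kappa-1}+\sum_{j\in I_i}\cos(\omega_jt).
\]
The polynomial $c_i$ has degree $4\kappa$, and it is the minimal polynomial with $c_i(L)f_i=0$. Define the $i$th coordinate of the process by
\[
(1-L)^{2\kappa}c_i(L)Y_{i,t}=\eps_{i,t}\quad(t\ge1),\qquad Y_{i,t}=Mf_{i,t}\quad(t\le0).
\]
This is a non-explosive autoregression of order $6\kappa\le k$, and $Y_i-Mf_i$ does not depend on $M$.

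Fix a realization of the noise, and set $\eps_t=0$ for $t\le0$. Write $\bE_i\in\R^T$ for the $i$th column of $\bE$. Let $\mathcal V$ be the linear space of limits, as $M\to\infty$, of vectors in the span of the regressors. Then
\begin{equation}\label{eq: liminf}
\liminf_{M\to\infty}W\ge\sum_{i=1}^p\big(|\bE_i|^2-\operatorname{dist}(\bE_i,\mathcal V)^2\big).
\end{equation}

We exhibit two families in $\mathcal V$. First, $M^{-1}L^lY_i\to L^lf_i$, and the sequences $L^lf_i$, $1\le l\le4\kappa$, span all solutions of $c_i(L)f=0$. Hence $\mathcal V$ contains the polynomials of degree less than $2\kappa$, as well as $\cos(\omega_jt)$ and $\sin(\omega_jt)$ for all $j\le K$. Second, for any polynomial $g$ of degree less than $2\kappa$, $\mathcal V$ contains
\[
Lg(L)c_i(L)Y_i=Lg(L)(1-L)^{-2\kappa}\bE_i.
\]

Let $\mathcal L$ be the antiperiodic shift on $\R^T$, given by $(\mathcal Lx)_t=x_{t-1}$ with $x_0=-x_T$. The matrix
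\[
\mathcal Y=-\mathcal L(I-\mathcal L)^{-2}=(2I-\mathcal L-\mathcal L^\top)^{-1}
\]
is symmetric. Its eigenvalues are $y_j=1/(4\sin^2(\omega_j/2))$ for $1\le j\le\lceil T/2\rceil$, and they decrease in $j$. The $j$th eigenspace is spanned by $\cos(\omega_jt)$ and $\sin(\omega_jt)$. Let $P_j$ be the projection onto it.

Let $Q$ be the polynomial of degree $\kappa$ defined by
\[
Q(y_K\sin^2\varphi)=\frac{\sin((2\kappa+1)\varphi)}{(2\kappa+1)\sin\varphi}.
\]
Since $Q(0)=1$, we have $Q(-z/(1-z)^2)=1+zg(z)/(1-z)^{2\kappa}$ with $\deg g<2\kappa$. The vectors $(Q(\mathcal Y)-I)\bE_i$ and $Lg(L)(1-L)^{-2\kappa}\bE_i$ have the same differences of order $2\kappa$ at all times $t>2\kappa$. They therefore differ by a polynomial of degree less than $2\kappa$, and so $(Q(\mathcal Y)-I)\bE_i\in\mathcal V$. As $\mathcal V$ also contains the first $K$ eigenspaces,
\[
\operatorname{dist}(\bE_i,\mathcal V)^2\le\sum_{j>K}Q(y_j)^2|P_j\bE_i|^2.
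\]
For $j>K$ we have $|Q(y_j)|\le1$. Since $\sin x/x$ decreases on $(0,\pi/2]$, we also have
\[
|Q(y_j)|\le\frac{\sin(\omega_j/2)}{(2\kappa+1)\sin(\omega_K/2)}\le\frac{2j-1}{(2\kappa+1)(2K-1)}.
\]
Because $K\ge\kappa$, this is at most $1/2$ when $j\le K\kappa$. By \eqref{eq: liminf},
\[
\liminf_{M\to\infty}W\ge\frac34\sum_{i=1}^p\ \sum_{j\le\min(K\kappa,\lceil T/2\rceil)}|P_j\bE_i|^2.
\]
These eigenspaces have total dimension $\min(T,2K\kappa)$, which proves the first claim. Fatou's lemma and $\kappa\ge k/11$ give the lower bound on $\sup\E W$. The upper bound follows from Theorem \ref{thm: upper} and $W\le\|\bE\|_F^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: explosive}]
Let $a=(\lambda^{-t})_{t=1}^T$ and $x=\bE^\top a$. Let $M$ be the $T\times T$ matrix with entries $M_{tl}=\lambda^{t-1-l}\mathbf 1_{\{l\ge t\}}$. Then
\[
X_{t-1}=\lambda^{t-1}x-\sum_lM_{tl}\eps_l.
\]
Choose, as a measurable function of $x$, an $n\times(n-1)$ matrix $O$ with orthonormal columns orthogonal to $x$. The columns of $M\bE O$ lie in the span of the regressors. Hence, for any $c\ge0$,
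\[
W\ge\|P\bE O\|_F^2\ge2c\tr\big((\bE O)^\top M\bE O\big)-c^2\|M\bE O\|_F^2.
\]
Given $x$, the columns of $\bE O$ are centered normal with covariance $I_T-aa^\top/|a|^2$. We have $\tr M=T/\lambda$, $\|M\|_{op}\le1/(\lambda-1)\le T/(2\lambda)$ and $\|M\|_F^2\le T/(\lambda^2-1)$. Therefore
\[
\E W\ge(n-1)\max_{c\ge0}\Big(\frac{cT}{\lambda}-\frac{c^2T}{\lambda^2-1}\Big)=\frac{(n-1)T(1-\lambda^{-2})}{4}.
\]
Finally, $1-\lambda^{-2}\ge\log\lambda$ on $[1,2]$ and $n-1\ge n/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: ls}]
Put $M=\lfloor T/k\rfloor-1\ge T/(2k)$. For each $r\in\{0,\dots,k-1\}$ we have
\[
X_{r+ik}=A^kX_{r+(i-1)k}+\Gamma_k^{1/2}\eps'_i,\qquad i=1,\dots,M.
\]
By Lemma \ref{lemma: noise}(i), the $\eps'_i$ are independent and $\gamma$-dominated. Let $\bE_r$, $P_r$ and $W_r$ be the objects of Section \ref{sec: pre} for this non-explosive system. Projecting out its regressors gives
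\[
\sum_{i=1}^MX_{r+ik}X_{r+ik}^\top\succeq\Gamma_k^{1/2}\bE_r^\top(I-P_r)\bE_r\Gamma_k^{1/2}\succeq\big(\lambda_{\min}(\bE_r^\top\bE_r)-W_r\big)\Gamma_k.
\]
Suppose $T/k\ge C\nu_\delta$ with $C$ large enough. By Theorem \ref{thm: upper} and Lemma \ref{lemma: smin}, with probability at least $1-\delta/4$ we have both $W_r\le M/4$ and $\lambda_{\min}(\bE_r^\top\bE_r)\ge M/2$. By Markov's inequality, with probability at least $1-\delta/2$ this holds for at least half of the values of $r$. The times $r+ik$ are distinct and at most $T-1$, so on that event
\[
V_T\succeq(kM/8)\Gamma_k\succeq(T/16)\Gamma_k.
\]
Moreover $\|\Sigma^{-1/2}(\hat A-A)V_T^{1/2}\|_F^2=W$, and $W\le C\nu_\delta$ with probability at least $1-\delta/2$. This proves the first statement.

For the second, take $k=nl$ with $l=\lfloor T/(Cn\nu_\delta)\rfloor\ge1$. The Cayley--Hamilton theorem for $A^l$ gives $A^{jl}=\sum_{i=1}^na_iA^{(j-i)l}$ for $j\ge n$, with $|a_i|\le\binom ni$. By the Cauchy--Schwarz inequality, $A^{jl}\Gamma_l(A^{jl})^\top\preceq4^n\Gamma_{jl}$. Thus $\Gamma_{(j+1)l}\preceq(1+4^n)\Gamma_{jl}$ for $j\ge n$, and $\Gamma_T\preceq(1+4^n)^{T/l}\Gamma_k$. Since $T/l\le2Cn\nu_\delta$, the claim follows from the first statement.
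\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: lr}]
Write \eqref{eq: var} in companion form, so that $\nu\le2pk(pk+d)$. If the constant in $c_\alpha$ is large enough, Theorem \ref{thm: upper} and Lemma \ref{lemma: smin} show that with probability at least $1-\alpha$,
\[
W\le c_\alpha/4\le T/4\qquad\text{and}\qquad\bE^\top\bE\succeq(T/2)I_p.
\]
On this event, the eigenvalues $\mu_i\ge0$ of $(\bE^\top\bE)^{-1}\bE^\top P\bE$ satisfy $\sum_i\mu_i\le2W/T\le1/2$. A true hypothesis contains the true coefficients, so
\[
LR\le T\log\frac{\det(\bE^\top\bE)}{\det(\bE^\top(I-P)\bE)}=-T\sum_i\log(1-\mu_i)\le4W\le c_\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma: noise}]
(i) We may assume $\E e^{Q(g',g'')}<\infty$. Then $\tilde Q(x)=\log\E e^{Q(x,g'')}$ is a polynomial of degree at most two, and
\[
\E e^{\gamma Q(x',x'')}\le\E e^{\gamma\tilde Q(x')}\le\big(\E e^{\tilde Q(g')}\big)^\gamma=\big(\E e^{Q(g',g'')}\big)^\gamma.
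\]
The second claim holds because $Og$ is standard normal.

(ii) The last inequality is the case $Q(x)=\langle b,x\rangle/\gamma$, and it shows that all moments exist. For any quadratic $Q$ and small $t$, Jensen's inequality gives $t\,\E Q(x)\le\log\E e^{tQ(g)}=t\,\E Q(g)+O(t^2)$. Both signs of $t$ are allowed, so $\E Q(x)=\E Q(g)$.

(iii) The variables $x$ and $x^2-1$ are centered, and they are sub-Gaussian and sub-exponential respectively. By the Cauchy--Schwarz inequality and \citet[Propositions 2.5.2 and 2.7.1]{vershynin}, there is $K_1\ge1$, depending only on $K$, such that
\begin{equation}\label{eq: mgf}
\log\E e^{t(\lambda x^2+bx)}\le t\lambda+K_1t^2(\lambda^2+b^2)\qquad\text{whenever }|t\lambda|\le1/K_1.
\end{equation}
Let $\Lambda\ge2$ be a large constant depending on $K$, and put $\gamma=1/(8K_1\Lambda)$. It suffices to treat $Q(x)=\lambda x^2+bx$ with $\lambda<1/2$. If $\lambda\ge-\Lambda$, then
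\[
\log\E e^{Q(g)}=-\frac12\log(1-2\lambda)+\frac{b^2}{2(1-2\lambda)}\ge\lambda+\frac{\lambda^2+b^2}{6\Lambda},
\]
and the claim follows from \eqref{eq: mgf} with $t=\gamma$.

Otherwise $Q(x)=-a(x-\mu)^2$ up to a constant, with $a>\Lambda$. We have $\log\E e^{-a(g-\mu)^2}\ge-\frac12(\log(1+2a)+\mu^2)$. It is therefore enough to show that
\begin{equation}\label{eq: target}
\ell:=\log\E e^{-\gamma a(x-\mu)^2}\le-\frac\gamma2\big(\log(1+2a)+\mu^2\big).
\end{equation}
Replacing $a$ by $\Lambda$ and using \eqref{eq: mgf} gives $\ell\le-\gamma\Lambda(1+\mu^2)/2$. This proves \eqref{eq: target} if $\log(1+2a)\le\Lambda$. If $\log(1+2a)>\Lambda$ and $\Lambda$ is large enough, the density bound gives
\[
\ell\le\frac12\log\frac{8\pi K^2K_1\Lambda}{a}\le-\frac14\log(1+2a).
\]
The average of the two bounds on $\ell$ implies \eqref{eq: target}, since $\Lambda\ge2$ and $\gamma\le1/4$.
\end{proof}

\appendix

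\section{Auxiliary results}

The first lemma is a regularized block version of the reweighting result of \citet{cohen}. We include a proof.

\begin{lemma}\label{lemma: weights}
Let $\Omega_1,\dots,\Omega_\tau$ be positive semidefinite $N\times N$ matrices, and let $\eta,\alpha>0$. There are $w_j\in(0,1]$ such that $\Omega=\eta I_N+\sum_jw_j\Omega_j$ satisfies $w_j\tr(\Omega^{-1}\Omega_j)\le\alpha$ for all $j$, and at most $N/\alpha$ of the $w_j$ are less than one.
\end{lemma}

\begin{proof}
The function $\log\det\Omega-\alpha\sum_j\log w_j$ tends to infinity when some $w_j\to0$, so it attains its minimum on $(0,1]^\tau$. Its derivative in $\log w_j$ is $w_j\tr(\Omega^{-1}\Omega_j)-\alpha$. At the minimum this is nonpositive, and it vanishes if $w_j<1$. Since $\sum_jw_j\tr(\Omega^{-1}\Omega_j)\le N$, it can vanish for at most $N/\alpha$ indices.
\end{proof}

\begin{lemma}\label{lemma: gauss}
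Let $\xi$ have density $\pi^{-m}e^{-|\xi|^2}$ on $\CC^m$, and let $\Psi$ and $b$ be a deterministic matrix and vector of matching sizes.
\begin{enumerate}
\item[(i)] If $H\succ0$ is $l\times l$, then $\int_{\CC^{r\times l}}e^{-\|\Theta\|_H^2}\,d\Theta=\pi^{rl}(\det H)^{-r}$.
\item[(ii)] $\E e^{(|\xi|^2-|\Psi\xi-b|^2)/2}=2^m\det(I+\Psi\Psi^*)^{-1}\exp\big(-\frac12b^*(I+\Psi\Psi^*)^{-1}b\big)$.
\item[(iii)] $\E e^{-|\Psi\xi-b|^2}\le(1+\|\Psi\|_F^2+|b|^2)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is a change of variables. Part (ii) follows by completing the square, since $\min_\xi(|\xi|^2+|\Psi\xi-b|^2)=b^*(I+\Psi\Psi^*)^{-1}b$. In the same way, the expectation in (iii) equals $\det(I+\Psi\Psi^*)^{-1}\exp(-b^*(I+\Psi\Psi^*)^{-1}b)$. With $\sigma=1+\|\Psi\|_F^2$, this is at most $\sigma^{-1}e^{-|b|^2/\sigma}\le(\sigma+|b|^2)^{-1}$.
\end{proof}

The next result is the geometric Brascamp--Lieb inequality of \citet{ball}.

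\begin{lemma}\label{lemma: ball}
Let $e_l\in\R^r$ be finitely many unit vectors, and let $c_l>0$ satisfy $\sum_lc_le_le_l^\top=I_r$. For all integrable $f_l:\R\to[0,\infty)$,
\[
\int_{\R^r}\prod_lf_l(\langle x,e_l\rangle)^{c_l}\,dx\le\prod_l\Big(\int_\R f_l\Big)^{c_l}.
\]
\end{lemma}

The last result is a special case of \citet[Theorem 4.6.1]{vershynin}. That theorem applies because the rows of $\bE$ are independent, centered, isotropic and sub-Gaussian by Lemma \ref{lemma: noise}(ii).

\begin{lemma}\label{lemma: smin}
Under Assumption \ref{as: noise}, if $u\ge0$ and $T\ge C(m+u)$, then $\bE^\top\bE\succeq(T/2)I_m$ with probability at least $1-e^{-u}$.
\end{lemma}

\end{document}
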